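# Every hyperfinite bimodule comes from a connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Ghosh, Ghosh and Jones embedded a 2-category of unitary connections on tracial Bratteli diagrams into the 2-category of von Neumann algebras, fully faithfully on 2-cells. They asked which bimodules are obtained, and what happens for non-tracial states. We determine the essential image of their functor. We also extend the functor to arbitrary states and contractive connections, and prove that the extension is a biequivalence onto all hyperfinite von Neumann algebras and all bimodules. Finally, we answer Ghosh's question on Q-system completeness in the negative.

## 1. Introduction

All von Neumann algebras have separable predual, and all Hilbert bimodules are separable. A *filtration* of $N$ is an increasing sequence $B_\bullet=(B_k)_{k\ge0}$ of unital finite-dimensional $*$-subalgebras whose union $B_\infty$ is weakly dense. The algebra $N$ is *hyperfinite* if it has a filtration.

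A Bratteli diagram with a state gives a filtration of its GNS von Neumann algebra, after deleting the vertices killed by the GNS representation. Every filtration arises in this way. We write $\mathbb M_r$ for $r\times r$ matrices and $R$ for the hyperfinite II$_1$ factor.

### Previous results

Das, Ghosh, Ghosh and Jones [DGGJ] generalized Ocneanu's connections to a W\* 2-category $\mathbf{UC}^{\rm tr}$. Its 0-cells are tracial Bratteli diagrams, its 1-cells are unitary connections, and its 2-cells are bounded harmonic ("quasi-flat") sequences. Their main theorem gives a 2-functor
$$\mathcal{PB}:\mathbf{UC}^{\rm tr}\to\mathbf{vNAlg}$$
that is fully faithful on 2-cells. Its image contains commuting-square subfactors and, by Popa's theorem [Po], strongly amenable subfactors.

They ask which bimodules are realized, and how the theory changes for arbitrary states. Ghosh [Gh] proved that the algebraic version $\mathbf{UC}$ (see also [CHJ]) is Q-system complete, and asked whether $\mathbf{UC}^{\rm tr}$ is. To my knowledge these three questions have remained open.

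### New results

A *connection* from $A_\bullet$ to $B_\bullet$ is a sequence of finite-dimensional $A_k$–$B_{n_k}$ correspondences $X_k$, with contractive bimodule maps $X_k\otimes_{B_{n_k}}B_{n_{k+1}}\to X_{k+1}$. It is *unitary* if these maps are unitary, and *level* if $n_k=k$. The 1-cells of $\mathbf{UC}^{\rm tr}$ are level and unitary. Precise definitions are in §§2–3.

**Theorem A.** *There is a W\* 2-category $\mathbf{Con}$ containing $\mathbf{UC}^{\rm tr}$, with the following cells.*

- *The 0-cells are Bratteli diagrams with arbitrary states, each with a choice of transition system. Such a system always exists.*
- *The 1-cells are normal connections.*
- *The 2-cells are bounded harmonic sequences in finite-dimensional spaces.*

*The functor $\mathcal{PB}$ extends to a biequivalence from $\mathbf{Con}$ onto the 2-category of all hyperfinite von Neumann algebras, all bimodules and all intertwiners.*

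As in [DGGJ], $\mathcal{PB}$ reverses the order of composition of 1-cells.

Call an $M$–$N$ bimodule $H$ *finitely generated* if $H_N$ embeds in some $L^2(N)^r$. Then $H=\theta(1)L^2(N)^r$, where the left action is a normal $*$-homomorphism $\theta:M\to\mathbb M_r(N)$. Given a trace $\tau_N$, put $\tau_H=(\mathrm{Tr}\otimes\tau_N)\circ\theta$.

**Theorem B.** *Let $A_\bullet$ be a filtration of $M$, let $N$ be hyperfinite, and let $H$ be an $M$–$N$ bimodule.*

1. *$H$ comes from a level unitary connection from $A_\bullet$ to some filtration of $N$ if and only if $H$ is finitely generated. This is automatic when $N$ is properly infinite.*
2. *Suppose $(A_\bullet,\tau_M)$ is a 0-cell of $\mathbf{UC}^{\rm tr}$ and $\tau_N$ is a faithful normal tracial state. Then $H\cong\mathcal{PB}(\Lambda)$ for a 1-cell $\Lambda$ of $\mathbf{UC}^{\rm tr}$ from $A_\bullet$ to some 0-cell representing $(N,\tau_N)$ if and only if, for some $r$ and some $c\geq1$,*
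$$L^2(N)\subset H_N\subset L^2(N)^r,\qquad c^{-1}\tau_M\le\tau_H\le c\,\tau_M. \tag{1}$$
*Moreover, $\Lambda$ can be chosen so that its flat endomorphisms are weakly dense in $\operatorname{End}(H)$.*

For II$_1$ factors, (1) says exactly that $1\le\dim H_N<\infty$. Thus every subfactor of $R$, of any index, comes from a 1-cell of $\mathbf{UC}^{\rm tr}$. The main ingredient is the following structure theorem.

**Theorem C.** *Let $A_0\subset A_1\subset\cdots$ be unital finite-dimensional $*$-subalgebras of a hyperfinite von Neumann algebra $N$ of any type. Then $N$ has a filtration with $A_k\subset B_k$ for all $k$.*

Dykema and Redelmeier [DR, Lemma 3.1] proved this for a single finite-dimensional abelian subalgebra in the tracial setting. Rørdam [Rø, Proposition 6.16] proved the analogue for inclusions of AF C\*-algebras.

When both diagrams are prescribed, the only obstruction to a unitary connection is K-theoretic. Write $V(\cdot)$ for the monoid of Murray–von Neumann classes of projections in matrix algebras.

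**Theorem D.** *Fix filtrations $A_\bullet$ of $M$ and $B_\bullet$ of $N$. A finitely generated bimodule with left action $\theta$ comes from a unitary connection from $A_\bullet$ to $B_\bullet$ if and only if $V(\theta):V(A_\infty)\to V(N)$ lifts to an additive map $V(A_\infty)\to V(B_\infty)$.*

*In particular, type III factor states on the spin chain $(\mathbb M_{2^k})_k$, with normal unitary connections alone, form a 2-category biequivalent to that of all hyperfinite type III factors and all bimodules.*

Section 6 shows that the enlargements made in Theorem A cannot be omitted, and that $\mathbf{UC}^{\rm tr}$ is not Q-system complete.

### Classical results used

**(H)** Hyperfiniteness, injectivity and semidiscreteness are equivalent. In particular, von Neumann subalgebras of finite hyperfinite algebras are hyperfinite. A semifinite hyperfinite algebra is a countable direct sum of algebras $L^\infty(Y,\mu)\bar\otimes Q$, where $\mu$ is a probability measure and $Q$ is $\mathbb M_d$, $B(\ell^2)$, $R$ or $R\bar\otimes B(\ell^2)$. See [Co] and [Ta, Chapters XV–XVI].

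**(E)** Let $A_\infty$ be an increasing union of a sequence of finite-dimensional C\*-algebras with a common unit. Let $\mathcal D$ be another such union, or a finite von Neumann algebra. Every additive map $\lambda:V(A_\infty)\to V(\mathcal D)$ is induced by a $*$-homomorphism into matrices over $\mathcal D$, sending $1$ to any prescribed projection of class $\lambda[1]$. This is the existence part of Elliott's classification [El]; its proof uses only cancellation of projections in the target.

**(EHS)** A countable unperforated ordered abelian group with Riesz interpolation and an order unit is the ordered $K_0$-group, with its unit, of a unital AF algebra [EHS].

Throughout, $A_\bullet$ and $B_\bullet$ denote filtrations of $M$ and $N$ unless stated otherwise. Maps between algebras are applied entrywise to matrices.

## 2. Connections and their bimodules

**Definition 2.1.** A *connection* $X=(n_k,\theta_k,W_k)_{k\ge0}$ from $A_\bullet$ to $B_\bullet$ consists of:

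- a strictly increasing sequence of integers $n_k\geq0$, its *speed*;
- $*$-homomorphisms $\theta_k:A_k\to\mathbb M_{r_k}(B_{n_k})$, with $p_k:=\theta_k(1)$;
- contractive matrices $W_k=p_{k+1}W_kp_k$ over $B_{n_{k+1}}$ such that $W_k\theta_k(a)=\theta_{k+1}(a)W_k$ for $a\in A_k$.

The correspondences of the introduction are $X_k=p_kB_{n_k}^{r_k}$.

Put $H_k=p_kL^2(N)^{r_k}$ and $W_{m,k}=W_{m-1}\cdots W_k$, with $W_{k,k}=p_k$. For $\xi\in H_k$, the numbers $\|W_{m,k}\xi\|$ decrease in $m$. Their limit defines a Hilbert seminorm on the algebraic direct limit of the $H_k$. Let $\mathcal H(X)$ be the separated completion, and let $J_k:H_k\to\mathcal H(X)$ be the canonical contractions. Their ranges have dense union, and
$$J_{k+1}W_k=J_k,\qquad W_{m,k}^*W_{m,k}\downarrow J_k^*J_k. \tag{2}$$

The space $\mathcal H(X)$ carries a normal right $N$-action and a commuting unital $*$-representation of $A_\infty$. We call $X$ *normal* if the latter extends to a normal representation of $M$. A bimodule *comes from* $X$ if it is isomorphic to $\mathcal H(X)$.

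**Unitary connections.** Suppose $W_k^*W_k=p_k$ and $W_kW_k^*=p_{k+1}$ for all $k$. Then the maps $W_{k,0}^*\theta_k(\cdot)W_{k,0}$ combine to a $*$-homomorphism
$$\theta:A_\infty\to\mathbb M_r(B_\infty),\qquad\theta(A_k)\subset\mathbb M_r(B_{n_k}), \tag{3}$$
and $\mathcal H(X)=\theta(1)L^2(N)^r$. Conversely, every $*$-homomorphism $A_\infty\to\mathbb M_r(B_\infty)$ satisfies (3) for some speed. It defines a unitary connection with $W_k=\theta(1)$.

**Comparison with [DGGJ].** Identify their semisimple categories with the categories of finite-dimensional right modules over $A_k$ and $B_k$. Their functor $\Lambda_k$ is then $-\otimes_{A_k}X_k$, and their natural unitaries are our $W_k$. They impose three further conditions:

- $A_0$ and $B_0$ are abelian;
- each $X_k$ is faithful on both sides;
- the entries of $\Lambda_k^t\nu^k$ and $\mu^k$ are uniformly comparable, where $\mu^k,\nu^k$ are the trace vectors.

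These entries are $\tau_H(e)$ and $\tau_M(e)$ for minimal projections $e\in A_k$. So the last condition is the trace inequality in (1). Their bimodule $\mathcal{PB}(\Lambda)$ is $\mathcal H(X)$.

**Composition.** Let $Y=(m_l,\rho_l,V_l)$ be a connection from $B_\bullet$ to a third filtration. Define
$$X\otimes Y=\Big(m_{n_k},\ \ \rho_{n_k}\circ\theta_k,\ \ \rho_{n_{k+1}}(W_k)\,(1\otimes V_{n_{k+1},n_k})\Big)_k .$$
Its $k$th correspondence is $X_k\otimes_{B_{n_k}}Y_{n_k}$. This composition is associative and preserves unitary connections. The identity homomorphisms are its units.

**Lemma 2.2.** *If $X$ and $Y$ are normal, then so is $X\otimes Y$. There are unitaries $\mathcal H(X\otimes Y)\cong\mathcal H(X)\boxtimes_N\mathcal H(Y)$ compatible with associativity and units.*

*Proof.* Let $G_l$ be the Hilbert spaces defining $G=\mathcal H(Y)$. Consider the spaces $X_k\otimes_{B_{n_k}}G_l$ for $l\ge n_k$. The $W$'s and $V$'s make these a directed system of contractions. The cofinal subsystem $l=n_k$ has limit $\mathcal H(X\otimes Y)$.

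Norms decrease in both indices, so the limit may be computed iteratively. The limit in $l$ is $X_k\otimes_{B_{n_k}}G=H_k\boxtimes_NG$. The functor $-\boxtimes_NG$ is a normal $*$-functor. Hence the maps $J_k\boxtimes1$ satisfy the analogue of (2), and their ranges have dense union. The limit in $k$ is therefore $\mathcal H(X)\boxtimes_NG$, whose left action is normal.

On elementary vectors the unitary is $(x\otimes y)\otimes\xi\mapsto x\boxtimes(y\otimes\xi)$. This gives the compatibility with associativity and units. ∎

**Proposition 2.3.** *For any filtrations $A_\bullet$ and $B_\bullet$, every $M$–$N$ bimodule $H$ comes from a normal connection from $A_\bullet$ to $B_\bullet$.*

*Proof.* Let $E_k$ be a faithful finite-dimensional representation of $A_k$. As an $A_k$–$N$ bimodule, $H$ embeds in a countable multiple of $E_k\otimes L^2(N)$. Truncating the embedding gives $A_k$–$N$-linear contractions $s$ from $H$ to finite multiples of $E_k\otimes L^2(N)$, with $s^*s\to1$ strongly.

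We choose inductively one such contraction $s_k:H\to H_k$ for each $k$, together with maps $W_k$. The left action $\theta_k$ on $H_k$ is by scalar matrices. Fix a dense sequence $(\xi_i)$ in $H$ and, once $H_k$ is chosen, a dense sequence $(\zeta_{k,i})_i$ in $H_k$. Choose $s_0$ arbitrarily.

Suppose $s_0,\dots,s_l$ and $W_0,\dots,W_{l-1}$ are chosen. Put
$$\mathcal F_l=\{W_{l,k}\zeta_{k,i},\ W_{l,k}s_k\xi_i:\ k,i\le l\}\subset H_l .$$
Choose $s_{l+1}$ so that $\|(1-s_{l+1}^*s_{l+1})\xi\|<2^{-l}$ for $\xi\in s_l^*\mathcal F_l\cup\{\xi_0,\dots,\xi_l\}$.

The contraction $s_{l+1}s_l^*$ is a matrix over $N$ intertwining the $A_l$-actions. Approximate it by Kaplansky's theorem and average over the unitary group of $A_l$. This gives an $A_l$-intertwining contraction $W_l$ over some $B_{n_{l+1}}$, with $n_{l+1}>n_l$, such that
$$\|(W_l-s_{l+1}s_l^*)\zeta\|<2^{-l}\qquad(\zeta\in\mathcal F_l).$$
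This defines a connection $X$. For $\zeta\in\mathcal F_l$ we have
$$\|s_{l+1}^*W_l\zeta-s_l^*\zeta\|<2^{1-l},\qquad\|W_l\zeta\|\le\|s_l^*\zeta\|+2^{-l}. \tag{4}$$

By the first estimate, $U_k\zeta=\lim_ls_l^*W_{l,k}\zeta$ exists for $\zeta=\zeta_{k,i}$. By the second and contractivity of $s_l$, its norm is $\lim_l\|W_{l,k}\zeta\|=\|J_k\zeta\|$. Both statements extend by continuity to all of $H_k$.

Thus $UJ_k=U_k$ defines an $A_\infty$–$N$-linear isometry $U:\mathcal H(X)\to H$. For $i\le k$, (4) gives $\|U_ks_k\xi_i-s_k^*s_k\xi_i\|\le2^{2-k}$. Since $s_k^*s_k\xi_i\to\xi_i$, the isometry is onto. The connection is normal because the left action on $H$ is. ∎

## 3. Harmonic sequences for arbitrary states

The loop operators of [DGGJ] use the trace-preserving expectations $B_{j+1}\to B_j$. We replace these by unital completely positive (ucp) maps that fix a smaller algebra, in the spirit of Accardi's quasi-conditional expectations [Ac]. Recall that a ucp map fixing a $*$-subalgebra pointwise is bimodular over it.

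**Definition 3.1.** A *transition system* for $B_\bullet$ consists of a strictly increasing sequence $l_j\ge j$, ucp maps $S_j:B_{l_{j+1}}\to B_{l_j}$, and normal ucp maps $\Phi_j:N\to B_{l_j}$, such that:

- **(T1)** $S_j$ and $\Phi_j$ fix $B_j$ pointwise;
- **(T2)** $\Phi_j(x)\to x$ weak\* for every $x\in N$;
- **(T3)** the bounded sequences with $b_j=S_j(b_{j+1})$ for all $j$ are exactly the sequences $(\Phi_j(x))_j$, $x\in N$.

For a trace, we take $l_j=j$ and the conditional expectations; (T2) and (T3) are then martingale convergence. The same choice works for the Markov states studied by Connes (see [Re]).

**Proposition 3.2.** *Every filtration has a transition system.*

*Proof. Step 1.* Fix $j$, a finite set $\mathcal F\subset N_*$ and $\varepsilon>0$. We find a normal ucp map $\Psi$ from $N$ into some $B_l$ that fixes $B_j$ and satisfies $\|\omega\Psi-\omega\|<\varepsilon$ for $\omega\in\mathcal F$.

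By semidiscreteness, $\mathrm{id}_N$ is a point-weak\* limit of compositions of normal ucp maps $N\to\mathbb M_d\to N$. The second map has the form $x\mapsto v^*(x\otimes1)v$ for a finite isometric column $v$ over $N$. Approximate $v$ strongly\* by contractive columns over $B_\infty$. We obtain a net of normal completely positive contractions $\gamma\to\mathrm{id}_N$, each with range in some $B_l$.

Let $e^\alpha_{ab}$ be matrix units for $B_j$, and fix a normal conditional expectation $E:N\to B_j$. Put
$$\gamma'(x)=\sum_{\alpha,a,\beta,b}e^\alpha_{a1}\,\gamma\big(e^\alpha_{1a}xe^\beta_{b1}\big)\,e^\beta_{1b},\qquad\gamma''(x)=\gamma'(x)+(1-\gamma'(1))E(x).$$
The column $(e^\alpha_{1a})_{\alpha,a}$ is an isometry, so $\gamma'$ is a completely positive contraction. It is $B_j$-bimodular, and $\gamma'\to\mathrm{id}_N$. The element $1-\gamma'(1)$ is positive, commutes with $B_j$, and tends to $0$. Hence $\gamma''$ is normal and ucp, fixes $B_j$, and tends to $\mathrm{id}_N$.

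So $(\omega\gamma'')_{\omega\in\mathcal F}$ converges weakly to $(\omega)_{\omega\in\mathcal F}$. By Hahn–Banach, a convex combination of the $\gamma''$ is the required $\Psi$.

*Step 2.* Let $(\omega_i)$ be dense in $N_*$. By Step 1, choose successively normal ucp maps $\Psi_j:N\to B_{l_j}$ fixing $B_j$, with $l_j$ strictly increasing, such that
$$\|\omega_i\Psi_j-\omega_i\|\le2^{-j}\quad(i\le j),\qquad\|\Psi_{j-1}\Psi_j-\Psi_{j-1}\|\le2^{-j}\quad(j\geq1).$$
The second condition involves only finitely many normal functionals, because $\Psi_{j-1}$ has finite rank.

The limit $\Phi_j=\lim_m\Psi_j\Psi_{j+1}\cdots\Psi_m$ exists in norm, and $\|\Phi_j-\Psi_j\|\le2^{-j}$. Put $S_j=\Psi_j|_{B_{l_{j+1}}}$. Then (T1) and (T2) hold, and $\Phi_j=S_j\Phi_{j+1}$.

Let $(b_j)$ be bounded with $b_j=S_j(b_{j+1})$. Then $b_j=\Psi_j\cdots\Psi_m(b_{m+1})$ for all $m\geq j$, so $\Phi_j(b_m)\to b_j$ in norm as $m\to\infty$. By normality, any weak\* cluster point $x$ of $(b_m)$ satisfies $\Phi_j(x)=b_j$ for all $j$. This proves (T3). ∎

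Fix a transition system for $B_\bullet$, and let $X,X'$ be normal connections from $A_\bullet$ to $B_\bullet$. Put
$$j(k)=\max(n_k,n'_k),\qquad D_k=B_{l_{j(k)}},\qquad\Sigma_k=S_{j(k)}\cdots S_{j(k+1)-1}:D_{k+1}\to D_k .$$
For $D=D_k$ or $D=N$, let $I_k(D)$ be the space of matrices $t=p_k'tp_k$ over $D$ such that $t\theta_k(a)=\theta'_k(a)t$ for all $a\in A_k$. By (T1), we can define the *loop operator*
$$L_k:I_{k+1}(D_{k+1})\to I_k(D_k),\qquad L_k(t)=\Sigma_k(W_k'^*\,t\,W_k).$$
A *2-cell* $X\Rightarrow X'$ is a bounded sequence $\eta_k\in I_k(D_k)$ with $\eta_k=L_k(\eta_{k+1})$ for all $k$.

**Proposition 3.3.** *The map $T\mapsto\big(\Phi_{j(k)}(J_k'^*TJ_k)\big)_k$ is an isometric linear bijection from the bimodule intertwiners $\mathcal H(X)\to\mathcal H(X')$ onto the 2-cells $X\Rightarrow X'$.*

*Proof.* Let $T$ be an intertwiner. Then $T_k=J_k'^*TJ_k$ lies in $I_k(N)$, and $T_k=W_{m,k}'^*T_mW_{m,k}$ for $m\ge k$. Put $\eta_m=\Phi_{j(m)}(T_m)$, so that $\|\eta_m\|\le\|T\|$. The matrices $W_{m,k}$ and $W'_{m,k}$ have entries in $B_{j(m)}$. Hence (T1) gives
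$$\Phi_{j(m)}(T_k)=W_{m,k}'^*\,\eta_m\,W_{m,k}. \tag{5}$$
Taking $m=k+1$ and applying $\Sigma_k$ shows that $\eta$ is a 2-cell. By (5) and (T2), $\eta$ determines every $T_k$, and hence $T$.

Conversely, let $\eta$ be a 2-cell and put $c=\sup_k\|\eta_k\|$. Fix $k$, and set $t_m=W_{m,k}'^*\eta_mW_{m,k}$ for $m\ge k$. Bimodularity gives $\Sigma_m(t_{m+1})=t_m$. Filling in the missing indices by applying the $S_j$, we obtain entrywise a sequence as in (T3).

So there is a matrix $T_k$ over $N$ satisfying (5) for all $m\geq k$. By (T2) it is the weak\* limit of the $t_m$. Consequently
$$T_k\in I_k(N),\qquad\|T_k\|\le c,\qquad T_k=W_k'^*T_{k+1}W_k .$$
For $\xi\in H_k$, $\zeta\in H'_k$ and $m\ge k$, it follows that
$$|\langle T_k\xi,\zeta\rangle|\le c\,\|W_{m,k}\xi\|\,\|W'_{m,k}\zeta\|\ \longrightarrow\ c\,\|J_k\xi\|\,\|J'_k\zeta\|.$$
These compatible forms define an operator $T$ with $\|T\|\le c$ and $J_k'^*TJ_k=T_k$. It intertwines the actions of $N$ and $A_\infty$, and hence those of $M$. By (5) with $m=k$, its 2-cell is $\eta$. ∎

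**Proof of Theorem A.** The cells of $\mathbf{Con}$ and the composition of 1-cells have been defined. Transport adjoints and the two compositions of intertwiners to 2-cells, using Proposition 3.3 and Lemma 2.2. This makes $\mathbf{Con}$ a W\* 2-category, and makes $X\mapsto\mathcal H(X)$ a 2-functor that is fully faithful on 2-cells.

The functor is essentially surjective on every hom category by Proposition 2.3. It reaches every hyperfinite algebra by Proposition 3.2. It is therefore a biequivalence.

For 1-cells of $\mathbf{UC}^{\rm tr}$ we have $D_k=B_k$, and $I_k(B_k)$ is the space of natural transformations at level $k$. The map $L_k$ is conjugation by the connections followed by the trace-preserving expectation. This is the loop operator of [DGGJ], and our bijection is that of [DGGJ, §5.3]. The transported compositions agree with theirs by [DGGJ, §5.4]. So our functor extends $\mathcal{PB}$. ∎

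## 4. Proof of Theorem C

Strongly close projections need not be equivalent, so the usual perturbations by unitaries are unavailable. We use partial isometries close to $1$ instead, and restore the unit at the end.

In this section, arrows denote strong\* convergence of bounded sequences. Products and continuous functional calculus respect this convergence. A $*$-algebra is *locally finite-dimensional* if each finite subset lies in a finite-dimensional $*$-subalgebra.

**Lemma 4.1.** *There is a weakly dense, unital, locally finite-dimensional $*$-subalgebra $\mathcal B\subset N$ with the following property. For every projection $e\in N$ there are partial isometries $s_n\to e$ in $N$ with $s_n^*s_n\le e$ and $s_ns_n^*\in\mathcal B$.*

*Proof.* Given $e$, it suffices to find projections $e_n\le e$ and $f_n\in\mathcal B$, both tending to $e$, such that the polar part $v_n$ of $f_ne_n$ satisfies
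$$f_n-v_nv_n^*\precsim e-v_n^*v_n. \tag{6}$$
Indeed, $v_n$ then extends to a partial isometry $s_n$ with $s_ns_n^*=f_n$ and $s_n^*s_n\le e$. Since $s_n-f_ne_n=s_n(e-|f_ne_n|)$, we get $s_n\to e$ strongly. The adjoints converge strongly too, because $s_ns_n^*\to e$.

The assertion passes to countable direct sums: take the algebraic direct sum of the algebras $\mathcal B$ and adjoin the unit. By (H), two cases remain.

*Case 1: $N$ is of type III.* Let $\mathcal B$ be generated by a filtration and all central projections. Choose $e_n\uparrow e$ with $e-e_n\sim e$. Kaplansky's theorem and functional calculus give projections $f_n\in\mathcal B$ tending to $e$. Multiply them by the central support of $e$. Then $f_n\precsim e-e_n$, which gives (6).

*Case 2: $N=L^\infty(Y,\mu)\bar\otimes Q$ as in (H).* Let $Q_0\subset Q$ be, respectively, $\mathbb M_d$, the finitely supported matrices, $\bigcup_k\mathbb M_{2^k}$, or the algebraic tensor product of the last two. Let $\mathcal B$ consist of the simple $Q_0$-valued functions, with the unit adjoined.

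There is a sequence of projections $g_i\in Q_0$ such that, for each finite projection $g\in Q$ and each $\delta>0$, some $i$ satisfies
$$\operatorname{Tr}g_i\le\operatorname{Tr}g,\qquad\|g_i-g\|_2<\delta .$$
To see this, approximate $g$ in $\|\cdot\|_2$ by projections of $Q_0$. In type I the traces eventually agree, and in type II one removes a small subprojection. Then take a countable dense set of projections of $Q_0$ for each of the countably many trace values.

Choose projections $e_n\uparrow e$ of finite trace. For almost every $y$, select the first $g_i$ suitable for $g=e_n(y)$ and $\delta=1/n$. Replace it by $0$ wherever $i$ exceeds a sufficiently large constant. This gives a projection $f_n\in\mathcal B$ with $f_n\precsim e_n$ and $\|f_n-e_n\|_2<2/n$. Thus $f_n\to e$, and (6) follows from cancellation of finite projections. ∎

Fix this algebra $\mathcal B$. Also fix a continuous function $h$ on $[0,\infty)$ with $h(0)=0$ and $h(t)=t^{-1/2}$ for $t\ge1/2$.

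**Lemma 4.2.** *For every unital finite-dimensional $*$-subalgebra $F\subset N$ there are partial isometries $s_n\to1$ in $N$ with $s_n^*s_n\in F'$ and $s_nFs_n^*\subset\mathcal B$.*

*Proof.* We suppress $n$. Let $e^\alpha_{ij}$ be matrix units for $F$, and let $m$ be the number of pairs $(\alpha,i)$. Take $s^\alpha\to e^\alpha_{11}$ from Lemma 4.1, and put $f^\alpha=s^\alpha s^{\alpha*}\in\mathcal B$. Choose contractions $x_i^\alpha\in\mathcal Bf^\alpha$ with $x_i^\alpha\to e^\alpha_{i1}$. Then
$$d^\alpha=\sum_{i,\beta,j}\big|x_j^{\beta*}x_i^\alpha-\delta_{\alpha\beta}\delta_{ij}f^\alpha\big|^2\ \in f^\alpha\mathcal Bf^\alpha$$
tends to $0$. With $\varepsilon=(2m)^{-2}$, put $g^\alpha=f^\alpha-1_{(\varepsilon,\infty)}(d^\alpha)\in\mathcal B$. Since $f^\alpha-g^\alpha\le d^\alpha/\varepsilon$, we have $g^\alpha\to e^\alpha_{11}$.

Let $x$ be the row $(x_i^\alpha g^\alpha)_{\alpha,i}$, and let $g=\operatorname{diag}(g^\alpha)_{\alpha,i}$. Each entry of $x^*x-g$ has norm at most $\sqrt\varepsilon$, so $\|x^*x-g\|\le1/2$. The entries $w_i^\alpha$ of the row $x\,h(x^*x)$ therefore satisfy
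$$w_i^\alpha\in\mathcal B,\qquad w_i^\alpha\to e^\alpha_{i1},\qquad w_j^{\beta*}w_i^\alpha=\delta_{\alpha\beta}\delta_{ij}g^\alpha .$$
Put $s=\sum_{\alpha,i}w_i^\alpha s^\alpha e^\alpha_{1i}$. Then $s\to1$, and
$$s^*s=\sum_{\alpha,i}e^\alpha_{i1}\,s^{\alpha*}g^\alpha s^\alpha\,e^\alpha_{1i}$$
is a projection in $F'$. Finally, $se^\alpha_{ij}s^*=w_i^\alpha w_j^{\alpha*}\in\mathcal B$. ∎

If $s$ is a partial isometry with $s^*s\in F'$, then $\rho(x)=sxs^*$ is a $*$-homomorphism on $F$, and $sx=\rho(x)s$. We use this repeatedly.

**Lemma 4.3.** *Let $C,F,G$ be unital finite-dimensional $*$-subalgebras of $N$ with $C\subset F\cap G$. Let $\mathcal S\subset\mathcal B$ be a finite set of contractions. There are partial isometries $t_n\to1$ and finite-dimensional $*$-subalgebras $G\subset G_n\subset N$ such that*
$$t_n\in C'\cap N,\qquad t_n^*t_n\in F',\qquad t_nFt_n^*\subset G_n,$$
*and every $b\in\mathcal S$ is a limit of contractions $b_n\in G_n$.*

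*Proof.* Again suppress $n$. Take $s$ for $F$ and $s'$ for $G$ from Lemma 4.2, with associated homomorphisms $\rho:F\to\mathcal B$ and $\rho':G\to\mathcal B$. Let $\mathcal U_C$ and $\mathcal U_F$ be finite groups of unitaries spanning $C$ and $F$. The contraction
$$y=|\mathcal U_C|^{-1}\sum_{u\in\mathcal U_C}\rho'(u)\rho(u)^*\in\mathcal B$$
tends to $1$. It satisfies $y=\rho'(1)y\rho(1)$, and $y\rho(c)=\rho'(c)y$ for $c\in C$. Put
$$d=\sum_{u\in\mathcal U_F}\rho(u)\big(\rho(1)-y^*y\big)\rho(u)^*,\qquad z=\rho(1)-1_{(1/2,\infty)}(d).$$
Then $d\to0$, so $z\to1$. The projection $z\le\rho(1)$ commutes with $\rho(F)$. Since $d\ge\rho(1)-y^*y$, we have $zy^*yz\ge z/2$. Hence $w=yz\,h(zy^*yz)\in\mathcal B$ satisfies
$$w\to1,\qquad w^*w=z,\qquad ww^*\le\rho'(1),\qquad w\rho(c)=\rho'(c)w\quad(c\in C).$$

Put $t=s'^*ws$. Then $t\to1$ and $t\in C'$, and $t^*t=s^*zs$ is a projection in $F'$.

Let $D\subset\mathcal B$ be a finite-dimensional $*$-algebra containing $\rho(F)$, $\rho'(G)$, $w$ and $\mathcal S$. Since $\rho'(G)\subset D$, the space $s'^*Ds'$ is a $*$-algebra stable under multiplication by $G$. Put $G_n=G+s'^*Ds'$. It contains $tFt^*=s'^*w\rho(F)w^*s'$. For $b\in\mathcal S$ it contains the contraction $s'^*bs'$, which tends to $b$. ∎

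**Proof of Theorem C.** Represent $N$ with a separating unit vector $\Omega$. Let $(b_i)$ be a sequence of contractions in $\mathcal B$ that generates $N$.

Start with $F_0=A_0$, and apply Lemma 4.3 successively to $(C,F,G)=(A_k,F_k,A_{k+1})$. We obtain finite-dimensional algebras $F_{k+1}\supset A_{k+1}$ and partial isometries $t_k$ with the following properties, where $u_{k,m}=t_{k-1}\cdots t_m$ and $u_{m,m}=1$:

1. $t_k\in A_k'$, $\ t_k^*t_k\in F_k'$, and $t_kF_kt_k^*\subset F_{k+1}$.
2. $\|(t_k^*-1)\Omega\|<2^{-k}$, and $\|(t_k-1)u_{k,m}\Omega\|<2^{-k}$ for $m\le k$.
3. For $i\le k$ there is a contraction $b_{i,k+1}\in F_{k+1}$ with $\|(b_{i,k+1}-b_i)\Omega\|<2^{-k}$.

By induction on $k$, the element $u=u_{k,m}$ is a partial isometry with $u^*u\in F_m'$ and $uF_mu^*\subset F_k$. Indeed, $t_k^*t_k$ commutes with $uF_mu^*$, which contains $uu^*$. So $u^*t_k^*t_ku$ is a projection commuting with $F_m$.

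By property 2, the strong\* limit $u_m=\lim_ku_{k,m}$ exists, and $u_m\to1$. Each $u_m$ is a partial isometry, and
$$u_m\in A_m',\qquad u_m^*u_m\in F_m',\qquad u_m=u_{m+1}t_m .$$
Define
$$B_m=A_m+u_mF_mu_m^* .$$
The second summand is a finite-dimensional $*$-algebra. It is stable under multiplication by $A_m$, because $u_m\in A_m'$ and $A_m\subset F_m$. So $B_m$ is a unital finite-dimensional $*$-algebra containing $A_m$.

The sequence increases, since
$$u_mF_mu_m^*=u_{m+1}(t_mF_mt_m^*)u_{m+1}^*\subset u_{m+1}F_{m+1}u_{m+1}^*.$$
Finally, $u_mb_{i,m}u_m^*$ converges strongly to $b_i$, so the union is weakly dense. ∎

## 5. Unitary connections

In the next two propositions, $A_\infty=\bigcup_kA_k$ is any increasing union of finite-dimensional C\*-algebras with a common unit. Call two $*$-homomorphisms $\theta,\theta'$ from $A_\infty$ to matrices over $N$ *equivalent* if $\theta'=v\theta(\cdot)v^*$ for a matrix $v$ over $N$ with $v^*v=\theta(1)$. Equivalent homomorphisms define isomorphic bimodules.

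The first proof adapts the intertwining method of Powers [Pw] and Bratteli [Br].

**Proposition 5.1.** *Let $B_\bullet$ be a filtration of $N$, and let $\theta:A_\infty\to\mathbb M_r(N)$ be a $*$-homomorphism. Suppose $\lambda:V(A_\infty)\to V(B_\infty)$ is an additive lift of $V(\theta)$. Then $\theta$ is equivalent to some $\theta':A_\infty\to\mathbb M_{r'}(B_\infty)$ with $V(\theta')=\lambda$.*

*Proof.* By (E), $\lambda$ is induced by some $\phi:A_\infty\to\mathbb M_{r'}(B_\infty)$. Put $q=\phi(1)$, $P=q\mathbb M_{r'}(N)q$ and $P_0=q\mathbb M_{r'}(B_\infty)q$. Since $q\sim\theta(1)$, we may assume that $\theta$ is a unital map into $P$.

On each $A_k$, the maps $\theta$ and $\phi$ send minimal projections to equivalent projections. So there are unitaries $v_k\in P$ with $\theta=\operatorname{Ad}v_k\circ\phi$ on $A_k$. Note that $v_k^*v_{k+1}\in\phi(A_k)'\cap P$.

By averaging, $\phi(A_k)'\cap P_0$ is weakly dense in $\phi(A_k)'\cap P$. It is locally finite-dimensional, hence closed under exponentials. By Kaplansky's theorem, its unitaries are strongly\* dense in those of $\phi(A_k)'\cap P$.

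Put $w_0=1$ and $w_{k+1}=w_kc_k$, where $c_k\in\phi(A_k)'\cap P_0$ is a unitary approximating $v_k^*v_{k+1}$. Set $u_k=w_kv_k^*$. As $c_k$ tends to $v_k^*v_{k+1}$, the unitary $u_{k+1}$ tends to $u_k$. So, for a vector $\Omega$ separating for $P$, we can arrange
$$\|(u_{k+1}-u_k)\Omega\|+\|(u_{k+1}^*-u_k^*)\Omega\|<2^{-k}.$$
Then $u_k$ converges strongly\* to a unitary $u\in P$. For $a\in A_k$ and $l\ge k$,
$$u_l\theta(a)u_l^*=w_l\phi(a)w_l^*=w_k\phi(a)w_k^*\in P_0 .$$
Take $\theta'=\operatorname{Ad}u\circ\theta$. ∎

**Proof of Theorem D.** A unitary connection gives a homomorphism (3), and hence a lift. The converse is Proposition 5.1.

Now let $A_k=B_k=\mathbb M_{2^k}$, and let $M,N$ be type III factors. Every nonzero bimodule is finitely generated, and its left action is injective. Since $V(N)=\{0,\infty\}$, the identity map of $V(A_\infty)$ is a lift. So every bimodule comes from a unitary connection.

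Every hyperfinite type III factor has a filtration by the algebras $\mathbb M_{2^k}$ [EW]. Together with Proposition 3.3, this gives the biequivalence. ∎

**Proposition 5.2.** *Let $N$ be hyperfinite, and let $\theta:A_\infty\to\mathbb M_r(N)$ be a $*$-homomorphism. There are a filtration $B_\bullet$ of $N$ and an equivalent $\theta'$ with $\theta'(A_k)\subset\mathbb M_{r'}(B_k)$ for all $k$. If $N$ is finite and $1_N\precsim\theta(1)$, we can also arrange $1\precsim\theta'(1)$ over $B_0$.*

*Proof.* Treat the properly infinite and finite summands separately. If $N$ is properly infinite, we may assume $r=1$. Apply Theorem C to the algebras $\theta(A_k)+\mathbb C1$.

Let $N$ be finite. The centre-valued trace identifies $K_0(N)$, with its order, with a subgroup of $Z(N)_{\rm sa}$. By the comparison theorem, this subgroup is a sublattice. Choose a countable subgroup $\mathcal G\subset K_0(N)$ that is closed under the lattice operations and contains $[1]$ and the range of $V(\theta)$.

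Lattice-ordered abelian groups are unperforated and have Riesz interpolation. By (EHS), $\mathcal G^+=V(D_\infty)$ for an increasing union $D_\infty$ of finite-dimensional C\*-algebras, with unit of class $[1]$. By (E), the inclusion $\mathcal G^+\subset V(N)$ is induced by a unital $*$-homomorphism $\sigma:D_\infty\to N$.

Theorem C gives a filtration with $\sigma(D_\infty)\subset B_\infty$. The composite
$$\lambda:V(A_\infty)\to\mathcal G^+=V(D_\infty)\to V(B_\infty)$$
lifts $V(\theta)$. Apply Proposition 5.1, choose a speed $(n_k)$ as in (3), and replace $B_k$ by $B_{n_k}$.

If $1_N\precsim\theta(1)$, then $[\theta(1)]-[1]\in\mathcal G^+$. Hence $1\precsim\theta'(1)$ over $B_\infty$, and it suffices to take $n_0$ large. ∎

**Proof of Theorem B.** Part 1 follows from (3) and Proposition 5.2.

*Necessity in part 2.* Finite generation and the trace inequality were noted in §2. Since $B_0$ is abelian and acts faithfully on $X_0$, the module $X_0$ contains a copy of $B_0$. Hence $H_N$ contains $L^2(N)$.

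*Sufficiency.* By (H), the algebra
$$\operatorname{End}(H)=\theta(M)'\cap\theta(1)\mathbb M_r(N)\theta(1)$$
has a filtration $C_\bullet$, and we may take $C_0=\mathbb C$. Apply Proposition 5.2 to the homomorphism $a\otimes c\mapsto\theta(a)c$ on $\bigcup_kA_k\otimes C_k$. We obtain $\theta'$ and $B_\bullet$ with $1\precsim\theta'(1)$ over $B_0$.

The algebra $\theta'(A_0)$ is abelian, and over each summand $\mathbb M_d$ of $B_0$ the projection $\theta'(1)$ has rank at least $d$. Conjugating by a unitary of $\mathbb M_{r'}(B_0)$, we can therefore make $\theta'(A_0)$ diagonal with $\theta'(1)\ge\operatorname{diag}(1,0,\dots,0)$. Now replace $B_0$ by its diagonal subalgebra. Then $(B_\bullet,\tau_N)$ is a 0-cell of $\mathbf{UC}^{\rm tr}$.

Each $X_k=\theta'(1)B_k^{r'}$ contains $B_k$, so it is faithful on the right. It is faithful on the left by the lower trace bound in (1). The weight condition is the trace inequality in (1). So $\theta'|_{A_\infty}$ defines a 1-cell $\Lambda$ of $\mathbf{UC}^{\rm tr}$ with $\mathcal{PB}(\Lambda)\cong H$.

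By [DGGJ, §§3.3 and 4], the flat endomorphisms of $\Lambda$ are the endomorphisms of the algebraic correspondence $\theta'(1)B_\infty^{r'}$. They include $\theta'(C_\infty)$, which is weakly dense in $\operatorname{End}(H)$. ∎

## 6. Sharpness and Q-systems

**6.1. Unitary connections do not suffice in Theorem A.** Take the filtration $(\mathbb M_{2^k})$ of $R$ on both sides. By Theorem D, a bimodule comes from a unitary connection exactly when its right dimension lies in $\mathbb Z[1/2]$.

**6.2. No fixed speed suffices.** Keep this filtration and fix a speed $(n_k)$. Choose a permutation $\sigma$ of the tensor factors of $R$ with $\sigma(k)>n_k$ for infinitely many $k$. Let $\alpha$ be the resulting automorphism. Suppose that $L^2(R)$, with left action through $\alpha$, is $\mathcal H(X)$ for a connection of this speed.

For all large $k$ there is $\zeta\in H_k$ with entries in $B_{n_k}$ such that $\|\zeta\|<1.1$ and $\|J_k\zeta-\hat1\|<0.1$. Take such a $k$ with $\sigma(k)>n_k$. Let $a$ be a trace-zero unitary in the $k$th tensor factor, and put $b=\alpha(a)$.

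The vectors $\theta_k(a)\zeta$ and $\zeta b$ are orthogonal, so their sum has norm less than $1.6$. Its image under $J_k$ lies within $0.2$ of $2\hat b$, and so has norm greater than $1.8$. This contradicts $\|J_k\|\le1$.

**6.3. One cannot always take $l_j=j$.** On $\bigcup_k\mathbb M_{2^k}$, take the average of the trace and a pure product state. Then $N=R\oplus B(\ell^2)$, so $\operatorname{End}(L^2(N))=\mathbb C^2$. For the identity connection, $I_k(B_k)=\mathbb C$ for every $k$. Whatever linear loop operators one uses on these spaces, the harmonic sequences form a space of dimension at most one.

**6.4. Duals restrict the index.** By Theorem B, being a 1-cell of $\mathbf{UC}^{\rm tr}$ places no restriction on a hyperfinite subfactor. Being a dualizable 1-cell does.

Suppose $H$ and $\bar H$ come from 1-cells $\Lambda$ and $\bar\Lambda$ between the same two factorial 0-cells. Uniqueness of the traces gives
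$$\Lambda_0^t\nu^0=(\dim H_N)\,\mu^0,\qquad\bar\Lambda_0^t\mu^0=(\dim{}_MH)\,\nu^0 .$$
So the index $\dim H_N\cdot\dim{}_MH$ is an eigenvalue of an integer matrix. For example, Bisch's irreducible subfactor of index $9/2$ [Bi] comes from a 1-cell of $\mathbf{UC}^{\rm tr}$, but never from a dualizable one. Our results do not determine the set of indices of irreducible subfactors of $R$.

Finally, recall from [Gh] that a 2-category is *Q-system complete* if every Q-system is isomorphic, as a Q-system, to the composite of a dualizable 1-cell with its dual.

**Proposition 6.5.** *$\mathbf{UC}^{\rm tr}$ is not Q-system complete.*

*Proof.* Give every point of $K=\mathbb N\cup\{\infty\}$ positive mass, with total mass one. Let $A_k\subset\ell^\infty(K)$ consist of the functions constant on $\{k,k+1,\dots,\infty\}$. This is a 0-cell with von Neumann algebra $\ell^\infty(K)$.

Let $Q$ be the direct sum of four copies of the identity 1-cell. By full faithfulness, 2-cells between multiples of the identity are arbitrary bounded matrix-valued functions on $K$. So $Q$ has a Q-system structure with fibre $\mathbb M_2$ at each finite point and fibre $\mathbb C^4$ at $\infty$.

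Suppose $Q$ splits through a 0-cell $B_\bullet$. One of the two dual 1-cells is given, as in (3), by a homomorphism $\theta:B_\infty\to\mathbb M_r(A_\infty)$ with $\theta(B_k)\subset\mathbb M_r(A_k)$. By Frobenius reciprocity, its endomorphism algebra is isomorphic or anti-isomorphic, over $\ell^\infty(K)$, to the convolution algebra $\operatorname{Hom}(1,Q)$.

Write $\theta_x$ for evaluation of $\theta$ at $x\in K$. It follows that the commutant $C_x$ of $\theta_x(B_\infty)$ on $\theta_x(1)\mathbb C^r$ is $\mathbb M_2$ for finite $x$, and is $\mathbb C^4$ for $x=\infty$.

Choose $k$ with $\theta_\infty(B_k)=\theta_\infty(B_\infty)$. For finite $x\ge k$, the maps $\theta_x$ and $\theta_\infty$ agree on $B_k$. Hence $C_x\subset C_\infty$, which is impossible because $C_\infty$ is commutative. ∎
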